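\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{The refined class number formula for algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose proved Gross's refined class number formula, which concerns the multiplicative group. We prove the formula for every algebraic torus over every number field, including the contributions of the real places and of the prime $2$. In dimension one this settles Gross's conjecture for tori. The main input is the theorem of Dasgupta, Kakde and Silliman on abelian CM extensions.
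\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The refined class number formula}

Let $F$ be a number field, $K/F$ a finite abelian extension with group $G$, and $I$ the augmentation ideal of $\Z[G]$. Let $\cT\ne1$ be a torus over $F$, with character lattice $X$ and cocharacter lattice $M$. Write $E$ for the compositum of $K$ and the splitting field of $\cT$, and put $\Gamma=\Gal(E/F)$. Above each place $v$ of $F$ choose a place $w$ of $E$, with decomposition group $\Gamma_v$. For finite $v$, let $\Gamma_v^0$ be the inertia group and $\varphi_v$ an arithmetic Frobenius.

Fix a finite set $S$ containing the archimedean places of $F$ and the places ramified in $K$. The torus may have bad reduction outside $S$. Fix also a finite set $T$ of places outside $S$ that are unramified in $E$. For $F\subset K'\subset K$, let $U_{K'}\subset\cT(K')$ consist of the points that lie in the maximal compact subgroup at every place not above $S$ and reduce to $1$ at every place above $T$. We assume throughout that $U_K$ is torsion free. For $\cT=\Gm$ this is the usual condition on $T$.

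For a complex representation $\rho$ of $\Gamma$, put
\[
L_{S,T}(\rho,s)=\prod_{v\notin S}\det(1-\varphi_vNv^{-s}\mid\rho^{\Gamma_v^0})^{-1}
\prod_{v\in T}\det(1-\varphi_vNv^{1-s}\mid\rho).
\]
Its order at $s=0$ is
\begin{equation}\label{eq:order}
r(\rho)=\sum_{v\in S}\dim\rho^{\Gamma_v}-\dim\rho^\Gamma
\end{equation}
by \cite[I.3.4]{Tate}, and we denote its leading coefficient by $L^*_{S,T}(\rho)$. For $\chi\in\widehat G$, let $e_\chi$ be the idempotent and put $M_\chi=M\otimes\chi^{-1}$. The Stickelberger element of $\cT$ is
\[
\Theta_K=\Theta_K(0),\qquad \Theta_K(s)=\sum_{\chi\in\widehat G}L_{S,T}(M_\chi,s)e_\chi .
\]

To define the regulator, consider pairs $y=(\cE,(s_v)_{v\in S})$ of the following kind. First, $1\to\Gm\to\cE\to\cT\to1$ is an extension of tori over $F$ that splits over the maximal unramified extension of $F_v$ for each $v\notin S$. Second, $s_v:\cE\to\Gm$ is a retraction defined over $F_v$. The isomorphism classes of such pairs form a group $Y$ under Baer sum. The split extensions form the subgroup $(\bigoplus_{v\in S}X^{\Gamma_v})/X^\Gamma$.

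Given $u\in U_F$, lift it to $\tilde u\in\cE(F)$ by Hilbert 90. For $v\in S$ put $z_v=s_v(\tilde u)$. For $v\notin S$ take $z_v\in F_v^\times$ such that $\tilde uz_v^{-1}$ lies in the maximal compact subgroup of $\cE(F_v)$. Such an element exists because the value at $\tilde u$ of an unramified retraction has integral valuation. We obtain a pairing
\[
\langle u,y\rangle=(z_v)_v\in\mathbb A_F^\times\big/F^\times\textstyle\prod_{v\notin S}\cO_v^\times .
\]
Both the idele norm $\|\cdot\|$ and the reciprocity map $\rec$ to $G$ are defined on this quotient.

\begin{thm}\label{thm:1}
The groups $U_F$ and $Y$ are free of rank $r=r(M)$. Choose bases $(u_i)$ and $(y_j)$, and define $h$ by
\[
L^*_{S,T}(M)=h\cdot\det\bigl(-\log\|\langle u_i,y_j\rangle\|\bigr)_{1\le i,j\le r}.
\]
Then $h\in\Z$, $\Theta_K\in\Z[G]$, and
\[
\Theta_K\equiv h\cdot\det\bigl(\rec\langle u_i,y_j\rangle-1\bigr)_{1\le i,j\le r}\pmod{I^{r+1}}.
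\]
\end{thm}

For $\cT=\Gm$ we have $Y=\Z^S/\Z$, and $|h|$ is the $(S,T)$-class number $h_{F,S,T}$. Theorem \ref{thm:1} is then Conjecture 4.1 of Gross \cite{Gross}, which is Theorem 1 of Hirose \cite{Hirose}.

\subsection{The leading term congruence}

Let $H$ be an intermediate field of $K/F$. Put $\Delta=\Gal(H/F)$ and $I_H=\ker(\Z[G]\to\Z[\Delta])$. Let $V\subsetneq S$ be a set of places that split completely in $H$. Listing a basis of $X^{\Gamma_v}$ for each $v\in V$ gives pairs $(v_1,x_1),\dots,(v_r,x_r)$ with $x_j\in X^{\Gamma_{v_j}}$. Put
\[
I_v=\ker(\Z[G]\to\Z[G/G_v]),\qquad D=I_{v_1}\cdots I_{v_r},
\]
where $G_v$ is the decomposition group. By \eqref{eq:order}, $r(M_\chi)\ge r$ for every $\chi\in\widehat\Delta$. Let $\Xi$ be the set of those $\chi$ for which equality holds, and put $e_\Xi=\sum_{\chi\in\Xi}e_\chi\in\Q[\Delta]$.

We describe Rubin's lattice \cite{Rubin} as in \cite{Hirose2}. Embed $\bigwedge^r_{\Q[\Delta]}\Q U_H$ in $U_H^{\otimes r}\otimes\Q[\Delta]$ by
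\[
\iota(u_1\wedge\dots\wedge u_r)=\sum_{\pi\in\mathfrak S_r}\operatorname{sgn}(\pi)
\sum_{\delta_1,\dots,\delta_r\in\Delta}\delta_1u_{\pi(1)}\otimes\dots\otimes\delta_ru_{\pi(r)}\otimes(\delta_1\cdots\delta_r)^{-1}.
\]
Let $\Lambda$ be the intersection of $\iota(e_\Xi\bigwedge^r\Q U_H)$ with $U_H^{\otimes r}\otimes\Z[\Delta]$. The chosen place above $v_j$ embeds $\cT(H)$ in $\cT(F_{v_j})$, so $x_j(u)\in F_{v_j}^\times$ for $u\in U_H$. Define
\begin{align*}
R_\infty(u_1\otimes\dots\otimes u_r\otimes\delta)&=\delta\prod_j\bigl(-\log|x_j(u_j)|_{v_j}\bigr)\in\mathbb R[\Delta],\\
R_G(u_1\otimes\dots\otimes u_r\otimes\delta)&=\delta\prod_j\bigl(\rec_{v_j}x_j(u_j)-1\bigr)\in D/I_HD.
\end{align*}
A representation $\rho$ is \emph{totally odd} if $\rho^{\Gamma_v}=0$ for every archimedean $v$. We call $\chi$ \emph{$\cT$-odd} if $M_\chi$ is totally odd.

\begin{thm}\label{thm:2}
We have $\Theta_K\in D$. Suppose that at most one element of $\Xi$ fails to be $\cT$-odd. Then there is a unique $\varepsilon\in\Lambda$ with $R_\infty(\varepsilon)=\lim_{s\to0}s^{-r}\Theta_H(s)$, and
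\[
\Theta_K\equiv R_G(\varepsilon)\pmod{I_HD}.
\]
\end{thm}

The hypothesis is automatic if $H=F$, and also if $V$ contains no archimedean place (Lemma \ref{lem:exception}). If $\cT=\Gm$, $\#V=\#S-1$ and all of $S$ splits in $H$, then $\Xi=\{1\}$, and we recover Theorem 2 of \cite{Hirose}. Tori of dimension one give the following statement.

\begin{cor}[Gross's conjecture for tori]\label{cor:3}
Let $F'/F$ be a quadratic extension unramified outside $S$, with nontrivial automorphism $\tau$, and let $\cT$ be its torus of norm one. Suppose that $\cO_{KF',S,T}^\times$ is torsion free. Let $v_1,\dots,v_r$ be the places of $S$ that split in $F'$, and assume $r<\#S$. If $u_1,\dots,u_r$ is a basis of $(\cO_{F',S,T}^\times)^{1-\tau}$, then
\[
\Theta_K\equiv\pm\,2^{\#S-r-1}\frac{h_{F',S,T}}{h_{F,S,T}}\det(\rec_{v_j}u_i-1)\pmod{I\,I_{v_1}\cdots I_{v_r}},
\]
where $\pm$ is the sign of $L^*_{S,T}(M)/\det(-\log|u_i|_{v_j})$.
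\end{cor}

\subsection{Earlier work}

The conjecture for tori is \cite[Conjecture 8.8]{Gross}; for its refined form see \cite[Conjecture 6.3]{BKS}. It was studied by Hayward \cite{Hayward} and by Greither and Ku\v cera \cite{GK}. Burns, Kurihara and Sano \cite{BKS} proved it over $\Q$ and over function fields.

Dasgupta, Kakde and Silliman \cite{DKS} proved the minus part of the equivariant Tamagawa number conjecture for abelian CM extensions, including the prime $2$. Their theorem gives the minus part of Theorem \ref{thm:2} for $\Gm$, and with it the CM case of Corollary \ref{cor:3}. Our results go further in two ways: the splitting field of $\cT$ need not be abelian, and the representation whose leading term is being refined need not be totally odd.

We use the presentation of Tate \cite{Tate66} and Ritter--Weiss \cite{RW}, in the form given in \cite{Kurihara,DKS}. The passage from a determinant to a congruence is the method of \cite{Burns,BKS}. The pairing imitates the construction of heights from extensions in \cite{MT}.

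Theorem \ref{thm:1} is unconditional, but Theorem \ref{thm:2} falls short of the full leading term conjecture \cite[Conjecture 0.2]{Hirose2}, which puts no restriction on $\Xi$. In that generality the existence of $\varepsilon$ already contains Stark's conjecture at real places, and we do not prove it. Nor do we extend the idelic enhancement in \cite[Theorem 3]{Hirose}.

\subsection{The outline of the proof}

We work over $\Zp$, one prime at a time.
\begin{enumerate}
\item We twist a Tate sequence by $M\otimes\Z[G]$ and obtain a map $f$ between free modules of equal rank (Section \ref{sec:complex}). Its regulated determinant at $\chi$ differs from $L^*_{S,T}(M_\chi)$ by a constant $a(M_\chi)$.
\item We apply Brauer induction once, simultaneously for all $\cT$-odd $\chi$. By \cite{DKS}, the constants at these characters are the values of one unit of $\Zp[G]$.
\item The class number formula shows that the constant at a character of order at most $2$ lies in $\Zp^\times$. At one such character the unit can be adjusted to take this value too, because the only obstruction is a congruence modulo $2$ between elements of $\Zp^\times$. After rescaling a basis we get the exact formula $\Theta_K=\det f$ (Section \ref{sec:constants}).
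\item We identify the first-order part of $f$ with the pairing (Section \ref{sec:pairing}) and expand the determinant (Section \ref{sec:proof}).
\end{enumerate}

\subsection{Notation}

Unadorned tensor products are over $\Z$. The reciprocity map sends a uniformizer to an arithmetic Frobenius, and $\sigma_v\in G$ is the image of $\varphi_v$. The normalized functions $|\cdot|_v$ and $\ord_v$ on $F_v$ are extended to $E_w$. We write $\cO_{E,S,T}^\times$ for the group of $S$-units congruent to $1$ at the places above $T$, so that $U_{K'}=(\cO_{E,S,T}^\times\otimes M)^{\Gal(E/K')}$. The augmentation ideal of a group $W$ is $I_W$. A lattice is a $\Gamma$-module that is free of finite rank over $\Z$. Standard facts on cohomologically trivial modules are in \cite[Chapter IX]{Serre}.

\section{The complex attached to a lattice}\label{sec:complex}

\subsection{The Tate sequence}

Let $T_0$ be obtained from $T$ by adding two places outside $S\cup T$ that are unramified in $E$ and have different residue characteristics. Choose a finite set $\Sigma\supset S$, disjoint from $T_0$, which has at least two elements, contains the places ramified in $E$, and satisfies:
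\begin{enumerate}
\item[(a)] the $(\Sigma,T_0)$-class group of every intermediate field of $E/F$ is trivial;
\item[(b)] every cyclic subgroup of $\Gamma$ is conjugate to some $\Gamma_v$ with $v\in\Sigma$.
\end{enumerate}
A proper subgroup cannot meet every conjugacy class, so the $\Gamma_v$ with $v\in\Sigma$ generate $\Gamma$.

Let $W$ and $W_v$ be the relative Weil groups of $E/F$ and $E_w/F_v$, and fix local-to-global maps $W_v\to W$. Put
\[
\cV_v=\Z[\Gamma]\otimes_{\Z[W_v]}I_{W_v},\qquad \cV=\Z[\Gamma]\otimes_{\Z[W]}I_W.
\]
These modules are cohomologically trivial. The exact sequences
\begin{gather*}
0\to\bigoplus_{w'\mid v}E_{w'}^\times\to\cV_v\xrightarrow{\partial_v}\Z[\Gamma]\to\Z[\Gamma/\Gamma_v]\to0,\\
0\to C_E\to\cV\to\Z[\Gamma]\to\Z\to0
\end{gather*}
represent the fundamental classes, where $C_E$ is the idele class group. Let $\mathcal U$ be the product of the local unit groups of $E$ outside $\Sigma$, with principal units at the places above $T$. It is cohomologically trivial, and $\mathcal U\oplus\bigoplus_{v\in\Sigma}\cV_v\to\cV$ is surjective by (a) and (b). Denote the kernel by $P$, and put $B^\Sigma=\ker(\bigoplus_{v\in\Sigma}\Z[\Gamma]\to\Z[\Gamma])$, the kernel of the sum map. The maps $\partial_v$ give
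\[
f^\Sigma:P\to B^\Sigma,\qquad \ker f^\Sigma=\cO^\times_{E,\Sigma,T},\qquad
\coker f^\Sigma=\ker\Bigl(\bigoplus_{v\in\Sigma}\Z[\Gamma/\Gamma_v]\to\Z\Bigr).
\]
Thus $P$ is finitely generated and cohomologically trivial. The module $P_0\subset P$ constructed with $T_0$ in place of $T$ is moreover torsion free, hence projective. By the theorems of Swan and Dirichlet, $P_0\otimes\Zp$ is free of rank $\#\Sigma-1$ over $\Zp[\Gamma]$.

\subsection{Twisting}

Let $N$ be a lattice or a complex representation. For a cohomologically trivial module $A$, put $A(N)=(A\otimes N)_\Gamma$. The norm identifies it with $(A\otimes N)^\Gamma$, and it is exact in both $A$ and $N$. We identify $\Z[\Gamma](N)$ with $N$.

The group $\cV_v(N)$ is generated by the symbols $[x,n]=(x-1)\otimes n$ with $x\in W_v$ and $n\in N$, and
\begin{equation}\label{eq:local}
\partial_v[x,n]=x^{-1}n-n,\qquad \ker\partial_v=(E_w^\times\otimes N)^{\Gamma_v}.
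\end{equation}
For $N=\Z$ this identifies $\cV_v(\Z)=W_v^{\rm ab}$ with $F_v^\times$ by the transfer, which is the isomorphism of local class field theory.

We next remove the places of $\Sigma\setminus S$. This construction and Lemmas \ref{lem:kernel} and \ref{lem:S} apply to any subset $S$ of $\Sigma$ containing the archimedean places. For $v\in\Sigma\setminus S$, let $N^\ur$ be the largest torsion-free quotient of $N$ on which $\Gamma_v^0$ acts trivially. In imitation of the local modules in \cite{RW}, put
\[
B_v(N)=\{(b,c)\in N\oplus N^\ur: b\mapsto(1-\varphi_v)c\text{ in }N^\ur\}.
\]
This is an extension of $N^\ur$ by $\ker(N\to N^\ur)$. The degree map sends $W_v$ onto an infinite cyclic group $\langle\varphi\rangle$, whose augmentation ideal is free on $1-\varphi^{-1}$. Using this generator we get
\[
c_v:\cV_v(N)\to(I_{\langle\varphi\rangle}\otimes N^\ur)_{\langle\varphi\rangle}=N^\ur,
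\]
and $(\partial_v,c_v)$ maps $\cV_v(N)$ to $B_v(N)$. For $v\in S$ put $B_v(N)=N$. Define
\[
B^S(N)=\ker\Bigl(\bigoplus_{v\in\Sigma}B_v(N)\to N\Bigr),
\]
where we add the first coordinates. We obtain $f^S:P(N)\to B^S(N)$. Omitting one place $v_0\in S$ identifies $B^S(N)$ with $\bigoplus_{v\ne v_0}B_v(N)$.

\begin{lem}\label{lem:kernel}
After tensoring with $\Q$, the restriction of $c_v$ to $\ker\partial_v$ is $\ord_v\otimes1$. The kernel of $f^S$ is $(\cO_{E,S,T}^\times\otimes N)^\Gamma$. For a complex representation $\rho$, the cokernel is
\[
\ker\Bigl(\bigoplus_{v\in S}\rho_{\Gamma_v}\to\rho_\Gamma\Bigr).
\]
\end{lem}

\begin{proof}
On $\ker\partial_v$ both maps take $\varphi_v$-invariant values, so we may compare them in the rational coinvariants. The space $\ker\partial_v\otimes\Q$ is spanned by the $[z,n]$ with $z\in E_w^\times$, and both maps send $[z,n]$ to $\#\Gamma_v\cdot\ord_v(z)\,n$. This proves the first assertion. The second follows, since $\ker f^\Sigma=(\cO_{E,\Sigma,T}^\times\otimes N)^\Gamma$.

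The image of $B_v(\rho)$ in $\rho$ is $I_{\Gamma_v}\rho$ for $v\in\Sigma\setminus S$, and $\sum_{v\in\Sigma}I_{\Gamma_v}\rho=I_\Gamma\rho$. Hence $\coker f^S$ surjects onto the displayed space. Both have dimension $r(\rho)$, by Dirichlet's theorem and the equality $\dim P(\rho)=\dim B^S(\rho)$.
\end{proof}

\subsection{The regulated determinant}

Dirichlet's regulator gives an isomorphism
\[
\lambda^S:\ker f^S\to\coker f^S,\qquad u\mapsto\bigl(-(\log|\cdot|_v\otimes1)(u)\bigr)_{v\in S}
\]
for every complex representation $\rho$. Given bases of $P(\rho)$ and $B^S(\rho)$, choose a linear map $\ell:P(\rho)\to B^S(\rho)$ inducing $\lambda^S$. Define $d^S(\rho)\in\C^\times$ by
\begin{equation}\label{eq:regdet}
\det(f^S+s\ell)=d^S(\rho)s^{r(\rho)}+O(s^{r(\rho)+1}).
\end{equation}
The leading coefficient does not depend on $\ell$, and it is unchanged if we add terms of order $s^2$ to $f^S+s\ell$. Each vector space here has a basis, and if $r(\rho)=0$ then $d^S(\rho)=\det f^S$.

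For $v\in\Sigma\setminus S$, bases of $\ker(\rho\to\rho^\ur)$ and of $\rho^\ur$ determine bases of both $\rho$ and $B_v(\rho)$, up to unipotent changes. Omitting $v_0$, we obtain \emph{matching} bases of $B^\Sigma(\rho)$ and $B^S(\rho)$.

\begin{lem}\label{lem:S}
With matching bases, $L^*_{\Sigma,T}(\rho)/d^\Sigma(\rho)=L^*_{S,T}(\rho)/d^S(\rho)$.
\end{lem}

\begin{proof}
We have $f^\Sigma=\pi f^S$, where $\pi:B^S(\rho)\to B^\Sigma(\rho)$ forgets the second coordinates. Let $e_v$ be the averaging operator of $\Gamma_v$. Define $\pi_1:B^S(\rho)\to B^\Sigma(\rho)$ as follows. Its component at $v\in\Sigma\setminus S$ is $\log Nv\cdot e_vc$, where $(b,c)$ is the $v$-component of the argument. Its component at $v_0$ is minus the sum of these, and the other components vanish.

For $u\in\ker f^\Sigma$, Lemma \ref{lem:kernel} shows that $\lambda^\Sigma(u)-\pi_1f^S(u)\in\coker f^\Sigma$ is supported on $S$. It therefore lies in $\coker f^S$, and it equals $\lambda^S(u)$ when $u\in\ker f^S$. Choose $\ell:P(\rho)\to B^S(\rho)$ lifting this map on $\ker f^\Sigma$. Then $\ell$ induces $\lambda^S$, and the linear term of $(\pi+s\pi_1)(f^S+s\ell)$ induces $\lambda^\Sigma$. Thus $d^\Sigma(\rho)/d^S(\rho)$ is the leading coefficient of
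\[
\det(\pi+s\pi_1)=\prod_{v\in\Sigma\setminus S}\det(1-\varphi_v+s\log Nv\cdot e_v\mid\rho^\ur).
\]
This is also the leading coefficient of $\prod_{v\in\Sigma\setminus S}\det(1-\varphi_vNv^{-s}\mid\rho^{\Gamma_v^0})$.
\end{proof}

\subsection{Group ring coefficients}

For a lattice $N$, put $N_K=N\otimes\Z[G]$ with $\gamma(n\otimes g)=\gamma n\otimes\gamma^{-1}g$. Define $N_H$ in the same way with $\Delta$. We abbreviate
\[
P_K=P(M_K),\qquad B_K=B^S(M_K),\qquad f=f^S:P_K\to B_K.
\]
The kernel of $f$ is $U_K$, where $u$ corresponds to $\sum_g gu\otimes g^{-1}$.

The module $B_K$ is free over $\Z[G]$, because $K/F$ is unramified outside $S$. The module $P_K\simeq(P\otimes M)^{\Gal(E/K)}$ is cohomologically trivial over $G$. Its torsion lies in $U_K$ and so vanishes. Hence $P_K$ is projective, and $P_K\otimes\Zp$ is free of the same rank as $B_K$.

Reduction modulo $I_H$ gives the corresponding map $P_H\to B_H$, with kernel $U_H$. In particular $U_H$ is a direct summand of the free abelian group $P_H$. Specialization at $\chi$ gives the map $f^S$ for $M_\chi$.

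\begin{lem}\label{lem:rec}
Suppose that $v\in S$ splits in $H$, and let $s\in\Hom_{\Gamma_v}(N,\Z)$. Let
\[
s_*:\cV_v(N_H)\to\cV_v(\Z_H)=F_v^\times\otimes\Z[\Delta]
\]
be the induced map. Let $q\in\cV_v(N_K)$ have image $\bar q\in\cV_v(N_H)$. Then $(s\otimes1)\partial_vq$ lies in $I_v$. Its class modulo $I_HI_v$ is the image of $s_*\bar q$ under $z\otimes\delta\mapsto(\rec_vz-1)\delta$.
\end{lem}

\begin{proof}
By \eqref{eq:local}, $(s\otimes1)\partial_v[x,n\otimes g]=s(n)(\bar x-1)g$, where $\bar x$ is the image of $x$ in $G_v$. On the other hand, $s_*[x,n\otimes\bar g]=x^{s(n)}\otimes\bar g$, and $W_v^{\rm ab}\to G_v$ is $\rec_v$.
\end{proof}

\section{The Stickelberger element as a determinant}\label{sec:constants}

\subsection{The constants $a(\rho)$}

Fix a prime $p$ and $\Zp[\Gamma]$-bases of $P_0\otimes\Zp$ and $B^\Sigma\otimes\Zp$. They identify both $P_0(\rho)$ and $B^\Sigma(\rho)$ with $\rho^{\#\Sigma-1}$. Let $d_0(\rho)$ be the resulting regulated determinant, and put
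\[
a(\rho)=L^*_{\Sigma,T_0}(\rho)/d_0(\rho).
\]
This function is multiplicative in direct sums.

\begin{lem}\label{lem:bases}
There are $\Zp[G]$-bases of $P_K\otimes\Zp$ and $B_K\otimes\Zp$ for which
\[
L^*_{S,T}(M_\chi)=a(M_\chi)\,d^S(M_\chi)\qquad\text{for all }\chi\in\widehat G.
\]
\end{lem}

\begin{proof}
The fixed bases and a basis of $M$ give bases of $P_0(M_K)$ and $B^\Sigma(M_K)$ over $\Zp[G]$. The quotient $P/P_0$ is the sum of the multiplicative groups of the residue fields above $T_0\setminus T$. Hence
\[
P_K/P_0(M_K)\simeq\bigoplus_{v\in T_0\setminus T}M_K/(1-Nv\,\varphi_v)M_K.
\]
The Fitting ideal of this module is generated by the non-zero-divisor $\prod_{v\in T_0\setminus T}\det(1-Nv\,\varphi_v\mid M_K)$. We can choose the basis of $P_K\otimes\Zp$ so that this element is exactly the determinant of the inclusion $P_0(M_K)\subset P_K$. Then
\[
a(M_\chi)=L^*_{\Sigma,T}(M_\chi)/d^\Sigma(M_\chi).
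\]
Since $(M_K)^\ur=M^\ur\otimes\Z[G]$, matching bases can be chosen over $\Z[G]$. Passing to them changes the determinant by a unit, which we absorb in the basis of $P_K\otimes\Zp$. Now apply Lemma \ref{lem:S}.
\end{proof}

\begin{lem}\label{lem:functorial}
Let $F\subset F'\subset K'\subset E$, with $K'/F'$ abelian of group $G'$. Let $a'$ be the function attached to $K'/F'$ and the places above $\Sigma$ and $T_0$. There is $b\in\Zp[G']^\times$ such that
\[
a(\Ind_{\Gal(E/F')}^\Gamma\psi)=\psi^{-1}(b)\,a'(\psi)\qquad\text{for all }\psi\in\widehat{G'}.
\]
\end{lem}

\begin{proof}
This is the functoriality of Tate's canonical class \cite{Tate66}; we recall the argument. In the derived category, $[P_0\to B^\Sigma]$ is the mapping fibre of
\[
\Bigl[\mathcal U_0\oplus\bigoplus_{v\in\Sigma}\cV_v\to\bigoplus_{v\in\Sigma}\Z[\Gamma]\Bigr]\longrightarrow\bigl[\cV\to\Z[\Gamma]\bigr],
\]
where $\mathcal U_0$ is formed with $T_0$. These two complexes are determined by their cohomology and the fundamental classes. The morphism is determined by its effect on cohomology, since
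\[
\operatorname{Ext}^1_\Gamma\Bigl(\bigoplus_v\Z[\Gamma/\Gamma_v],C_E\Bigr)=\bigoplus_vH^1(\Gamma_v,C_E)=0.
\]
The cohomology of the fibre injects into that of the first complex. So these data determine $[P_0\to B^\Sigma]$ up to an isomorphism that is the identity on cohomology.

Restrict to $\Gal(E/F')$ and take coinvariants under $\Gal(E/K')$. This produces the data for $K'/F'$. Indeed, fundamental classes are compatible with restriction, and the Weil group of $K'/F'$ is that of $E/F'$ modulo the commutator subgroup of the Weil group of $E/K'$, both globally and locally. The regulator maps correspond under the norm identification of coinvariants with invariants.

We thus have two quasi-isomorphic complexes of free $\Zp[G']$-modules, with the same regulator map. Their regulated determinants differ by the values of a unit. The lemma follows because $L$-functions are invariant under induction and inflation.
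\end{proof}

\begin{lem}\label{lem:rational}
For every lattice $N$, we have $a(N\otimes\C)\in\Zp^\times$.
\end{lem}

\begin{proof}
Take $K'=F'$ in Lemma \ref{lem:functorial}. By (a) and the class number formula for $F'$, we get $a(\Ind1)\in\Zp^\times$ for every subgroup of $\Gamma$. Artin's induction theorem then gives $a(N\otimes\C)^{\#\Gamma}\in\Zp^\times$.

Let $\alpha$ be the quotient defining $a(N\otimes\C)$, computed instead with $\Z$-bases of $P_0(N)$ and $B^\Sigma(N)$. It is real and independent of $p$, and it lies in $a(N\otimes\C)\Zp^\times$. Thus $\alpha^{\#\Gamma}$ is a rational number that is a unit at every prime. Hence $\alpha=\pm1$.
\end{proof}

\subsection{The $\cT$-odd characters}

We use the following case of \cite[Theorem 1]{DKS}, stated in our notation.

\begin{thm}[Dasgupta--Kakde--Silliman]\label{thm:DKS}
Suppose that $F$ is totally real and that $E/F$ is an abelian CM extension with complex conjugation $c$. Then $P_0/(1+c)P_0$ is free over $\Z[\Gamma]/(1+c)$. Fix a basis. There is a unit $y$ of this ring such that, for every character $\psi$ with $\psi(c)=-1$,
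\[
\det\bigl(f^{S(\psi)}:P_0(\psi)\to B^{S(\psi)}(\psi)\bigr)=\psi^{-1}(y)\,L_{S(\psi),T_0}(\psi,0).
\]
Here $S(\psi)$ consists of the archimedean places and the places where $\psi$ ramifies. The basis of the target is obtained by omitting a fixed archimedean place and using the second coordinate at the places outside $S(\psi)$.
\end{thm}

We return to the general setting. Let $\Gamma'\subset\Gamma$ be a subgroup with totally real fixed field $F'$. Its totally odd characters of degree one, if there are any, together cut out an abelian CM extension of $F'$. Apply Theorem \ref{thm:DKS} to this extension, followed by Lemmas \ref{lem:S} and \ref{lem:functorial}. We obtain $b,b'\in\Zp[\Gamma']$ such that, for all these characters $\psi$,
\begin{equation}\label{eq:DKS}
a(\Ind_{\Gamma'}^\Gamma\psi)=\psi^{-1}(b),\qquad a(\Ind_{\Gamma'}^\Gamma\psi)^{-1}=\psi^{-1}(b').
\end{equation}

Let $\Xi_\odd\subset\widehat G$ be the set of $\cT$-odd characters. If it is not empty, then $F$ is totally real, the complex conjugation $\kappa_v$ at each real place acts on $M$ by a scalar $\epsilon_v=\pm1$, and
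\begin{equation}\label{eq:odd}
\Xi_\odd=\{\chi:\chi(\kappa_v)=-\epsilon_v\text{ for all real }v\}.
\end{equation}
We shall use twice that units lift from any quotient of the semilocal ring $\Zp[G]$.

\begin{prop}\label{prop:odd}
There is $b\in\Zp[G]^\times$ with $\chi(b)=a(M_\chi)$ for all $\chi\in\Xi_\odd$.
\end{prop}

\begin{proof}
We may fix $\chi_0\in\Xi_\odd$. Put $\rho=M_{\chi_0}$. All complex conjugations have the same image $c$ in $\Gamma/\ker\rho$; it is central and acts as $-1$.

Apply Brauer's theorem in this quotient. By inducing in stages we may assume that every subgroup that occurs contains $c$, and we may then discard the terms on which $c$ acts as $+1$. This gives
\begin{equation}\label{eq:brauer}
\rho=\sum_in_i\Ind_{\Gamma_i}^\Gamma\psi_i\qquad(n_i\in\Z),
\end{equation}
where $\Gamma_i$ has totally real fixed field and $\psi_i$ is totally odd of degree one. Let $\zeta$ be a primitive $\#\Gamma$-th root of unity. Equations \eqref{eq:DKS} and \eqref{eq:brauer} show that $a(\rho)\in\Q(\zeta)$ and $a(\rho^\tau)=a(\rho)^\tau$ for $\tau\in\Gal(\Q(\zeta)/\Q)$. Since $\chi_0$ was arbitrary and $M$ is rational,
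\begin{equation}\label{eq:galois}
a(M_{\chi^\tau})=a(M_\chi)^\tau\qquad(\chi\in\Xi_\odd).
\end{equation}

For $\chi\in\Xi_\odd$, the character $\chi_0\chi^{-1}$ is trivial on all complex conjugations. Twisting \eqref{eq:brauer} by it expresses $M_\chi$ through the totally odd characters $\psi_i\chi_0\chi^{-1}$ of the \emph{same} subgroups $\Gamma_i$. Let $b_i=\sum_\gamma b_{i,\gamma}\gamma$ be the element given by \eqref{eq:DKS} for $\Gamma_i$, and put
\[
\beta_i=\sum_{\gamma\in\Gamma_i}b_{i,\gamma}(\psi_i\chi_0)^{-1}(\gamma)\,\gamma|_K\in\Zp[\zeta][G].
\]
Then $\chi(\beta_i)=a(\Ind(\psi_i\chi_0\chi^{-1}))$ for every $\chi\in\Xi_\odd$. The same construction with $b_i'$ gives the inverses of these values.

Let $A$ be the image of $\Zp[G]$ in $\prod_{\chi\in\Xi_\odd}\C$. It is free over $\Zp$. Since $\Xi_\odd$ is Galois stable, the image of $\Zp[\zeta][G]$ is $\Z[\zeta]\otimes A$. The element $\beta=\prod_i\beta_i^{n_i}$ is a unit of this ring, with $\chi(\beta)=a(M_\chi)$. By \eqref{eq:galois} it is Galois invariant. Therefore $\beta$ and its inverse lie in $A$, and we lift $\beta$ to a unit of $\Zp[G]$.
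\end{proof}

\subsection{One further character}

\begin{lem}\label{lem:exception}
In the setting of Theorem \ref{thm:2}, suppose that $V$ contains no archimedean place and that $\chi\in\Xi$ is not $\cT$-odd. Then $\Xi=\{\chi\}$, $\chi^2=1$, and no character of $\Delta$ is $\cT$-odd.
\end{lem}

\begin{proof}
By \eqref{eq:order}, $\sum_{v\in S\setminus V}\dim M_\chi^{\Gamma_v}=\dim M_\chi^\Gamma$. Every term on the left is at least the right side, and an archimedean term is nonzero. So $S\setminus V$ consists of one place, and $F$ is $\Q$ or imaginary quadratic.

If $F=\Q$, then $H$ is unramified at all finite places, so $H=\Q$. If $F$ is imaginary quadratic, no character is $\cT$-odd, and the equality says that $\Gamma$ acts trivially on $M_\chi$. This determines $\chi$, and $\chi^2=1$ because $M$ is rational.
\end{proof}

\begin{thm}\label{thm:det}
Let $\chi_1\in\widehat G$ satisfy $\chi_1^2=1$. For every basis of $B_K\otimes\Zp$ there is a basis of $P_K\otimes\Zp$ such that
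\[
\det f=\Theta_K,\qquad d^S(M_\chi)=L^*_{S,T}(M_\chi)\quad\text{for all }\chi\in\Xi_\odd\cup\{\chi_1\}.
\]
In particular, $\Theta_K$ lies in $\Z[G]$ and generates the Fitting ideal of $\coker f$.
\end{thm}

\begin{proof}
Put $\Xi_0=\Xi_\odd\cup\{\chi:r(M_\chi)=0\}$. By Lemma \ref{lem:exception} with $V=\emptyset$ and $H=K$, either $\Xi_0=\Xi_\odd$, or $\Xi_0$ consists of one character of order at most $2$. In either case Proposition \ref{prop:odd} or Lemma \ref{lem:rational} gives $b_0\in\Zp[G]^\times$ with $\chi(b_0)=a(M_\chi)$ on $\Xi_0$.

We claim that there is a unit $b$ with $\chi(b)=a(M_\chi)$ on $\Xi_0\cup\{\chi_1\}$. By Lemma \ref{lem:rational}, $a(M_{\chi_1})\in\Zp^\times$. So the claim is clear if $\Xi_0$ is empty or contains $\chi_1$. Otherwise there are $g\in G$ and $\epsilon=\pm1$ with
\[
\chi_1(g)=\epsilon,\qquad \chi(g)=-\epsilon\quad(\chi\in\Xi_0).
\]
When $\Xi_0=\Xi_\odd$, a complex conjugation has this property by \eqref{eq:odd}. The difference of two elements of $\Zp^\times$ lies in $2\Zp$, for every $p$. Hence
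\[
b_0+\frac{a(M_{\chi_1})-\chi_1(b_0)}{2}\,(1+\epsilon g)
\]
belongs to $\Zp[G]$, and it has the required values. These values are units of $\Zp[\zeta]$. By integrality, the element is a unit in the image of $\Zp[G]$ in $\prod_{\Xi_0\cup\{\chi_1\}}\Zp[\zeta]$. Lifting this unit proves the claim.

Multiply one vector of the basis of $P_K\otimes\Zp$ in Lemma \ref{lem:bases} by $b$. Then $d^S(M_\chi)=L^*_{S,T}(M_\chi)$ on $\Xi_0\cup\{\chi_1\}$. A change of basis of $B_K\otimes\Zp$ is compensated in the same way. If $r(M_\chi)=0$, we obtain $\chi(\det f)=\chi(\Theta_K)$; otherwise both sides vanish. The last assertion follows because $p$ is arbitrary.
\end{proof}

\section{The pairing}\label{sec:pairing}

Let $y=(\cE,(s_v))\in Y$, and let $0\to\Z\to M'\to M\to0$ be the sequence of cocharacter lattices. The group $\Gal(\bar F/E)$ acts on $M'$ unipotently and with finite image, hence trivially. Choose a $\Gamma$-invariant map $t:M'\to\Q$ with $t(1)=1$. Then $x_v=s_v-t$ lies in $X_\Q^{\Gamma_v}$. We associate with $y$ the linear form
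\[
y(b)=\sum_{v\in S}x_v(b_v)\qquad(b\in B_F=B^S(M)).
\]
It depends only on the class of $(x_v)$ modulo $X_\Q^\Gamma$, which is independent of $t$ and additive in $y$.

For $v\in\Sigma\setminus S$, the extension splits over $\Gamma_v^0$. Therefore
\begin{equation}\label{eq:Bexact}
0\to B^S(\Z)\to B^S(M')\to B^S(M)\to0
\end{equation}
is exact, and so is the corresponding sequence for $\Z_K,M'_K,M_K$.

\begin{lem}\label{lem:Y}
This construction identifies $Y$ with the group of linear forms $B_F\to\Z$ that vanish on $f(P_F)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:kernel}, the rational linear forms vanishing on $f(P_F)$ are exactly those given by classes in $(\bigoplus_{v\in S}X_\Q^{\Gamma_v})/X_\Q^\Gamma$. The class of $(x_v)$ determines $y$, because $(t,\mathrm{pr})$ identifies $M'$ with
\begin{equation}\label{eq:M'}
\{(\alpha,m)\in\Q\oplus M:\alpha+x_{v_0}(m)\in\Z\},
\end{equation}
and $s_v(\alpha,m)=\alpha+x_v(m)$.

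Let $b'\in B^S(M')$ lift $b$. For $v\notin S$, the map $t$ kills the first coordinate of every element of $B_v(M')$. Thus $\sum_{v\in S}t(b'_v)=0$, and
\begin{equation}\label{eq:y}
y(b)=\sum_{v\in S}s_v(b_v')\in\Z.
\end{equation}

Conversely, suppose that $(x_v)$ defines an integral form on $B_F=\bigoplus_{v\ne v_0}B_v(M)$. Put $\xi=x_{v_0}$. Then $x_v-\xi\in X$ for $v\in S$. For $v\in\Sigma\setminus S$, the form $\xi$ is integral on the image of $B_v(M)\to M$, which contains both $\ker(M\to M^\ur)$ and $I_{\Gamma_v}M$. It follows that $\xi$ modulo $X$ is fixed by all $\Gamma_v$ with $v\in\Sigma$, hence by $\Gamma$.

So \eqref{eq:M'} defines an extension of $M$ by $\Z$, with retractions $s_v$ for $v\in S$. For $v\in\Sigma\setminus S$, choose $x\in X$ agreeing with $\xi$ on the direct summand $\ker(M\to M^\ur)$. Then $(\alpha,m)\mapsto\alpha+(\xi-x)(m)$ is an inertia-invariant retraction. Outside $\Sigma$ inertia acts trivially. We have thus constructed an element of $Y$ giving the form.
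\end{proof}

\begin{prop}\label{prop:pairing}
Let $u\in U_F$ and $y\in Y$. Let $q\in P_K$ lift $u$, and let $\tilde y\in\Hom_{\Z[G]}(B_K,\Z[G])$ lift $y$. Then
\[
y(\lambda^S u)=-\log\|\langle u,y\rangle\|,\qquad
\tilde y(fq)\equiv\rec\langle u,y\rangle-1\pmod{I^2}.
\]
\end{prop}

\begin{proof}
Let $\tilde u$ and $(z_v)$ be as in the definition of the pairing. We have $t(\tilde u)\in F^\times\otimes\Q$, and $|t(\tilde u)|_v=|z_v|_v$ for $v\notin S$. By the product formula,
\[
y(\lambda^Su)=-\sum_{v\in S}\log|s_v(\tilde u)|_v+\sum_{v\in S}\log|t(\tilde u)|_v=-\sum_v\log|z_v|_v .
\]

Since $fq\in IB_K$, the second assertion does not depend on the choice of $\tilde y$. Choose a $\Z[G]$-linear section $j$ of $B^S(M'_K)\to B_K$. By \eqref{eq:y} we may take $\tilde y(b)=\sum_{v\in S}(s_v\otimes1)(jb)_v$.

Lift $q$ to $q'\in P(M'_K)$, with image $\bar q'\in P(M')$. For $v\in\Sigma$, the element $\partial_v\bar q'_v$ maps to zero in $M$ and is killed by $t$, so it vanishes. Thus $\bar q'\in(\cO_{E,\Sigma,T}^\times\otimes M')^\Gamma\subset\cE(F)$. We take $\tilde u=\bar q'$, and then we may take $z_v=1$ outside $\Sigma$.

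By \eqref{eq:Bexact}, the element $e=f^Sq'-jfq$ lies in $B^S(\Z_K)$. For $v\in\Sigma\setminus S$ write $e_v=((1-\sigma_v^{-1})\nu_v,\nu_v)$ with $\nu_v\in\Z[G]$. Modulo $I$ the element $e$ reduces to $f^S\tilde u$, so Lemma \ref{lem:kernel} gives $\nu_v\equiv\ord_vz_v\pmod I$. The first coordinates of $e$ have sum zero. Consequently
\[
\tilde y(fq)=\sum_{v\in S}(s_v\otimes1)\partial_vq'_v+\sum_{v\in\Sigma\setminus S}(1-\sigma_v^{-1})\nu_v .
\]
Modulo $I^2$, each summand is $\rec_vz_v-1$. For $v\in S$ this is Lemma \ref{lem:rec} with $H=F$, and for $v\notin S$ it follows from the congruence for $\nu_v$. Adding these terms proves the assertion.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first expand the determinant. Choose bases as in Theorem \ref{thm:det}. Let $q_1,\dots,q_n$ be the basis of $P_K\otimes\Zp$, and let $\tilde y_1,\dots,\tilde y_n$ be the coordinate forms on $B_K\otimes\Zp$. Put $\Phi_j=\tilde y_jf$.

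Suppose that, for $j\le r$, the values of $\Phi_j$ lie in $\mathfrak a_j\otimes\Zp$ for an ideal $\mathfrak a_j\subset I_H$. Then $\Phi_j$ induces a map
\[
\beta_j:P_H\otimes\Zp\to(\mathfrak a_j/I_H\mathfrak a_j)\otimes\Zp.
\]
Let bars denote reduction modulo $I_H$. Define $\eta\in\bigwedge^r_{\Zp[\Delta]}(P_H\otimes\Zp)$ by
\[
(g_1\wedge\dots\wedge g_r)(\eta)=\det(g_1,\dots,g_r,\bar\Phi_{r+1},\dots,\bar\Phi_n)
\]
for all linear forms $g_j$, the determinant being evaluated on the $\bar q_i$.

\begin{lem}\label{lem:laplace}
We have
\[
\Theta_K\equiv(\beta_1\wedge\dots\wedge\beta_r)(\eta)\pmod{I_H\mathfrak a_1\cdots\mathfrak a_r\otimes\Zp}.
\]
Let $\chi\in\widehat\Delta$. If $r(M_\chi)>r$, then the specialization $\eta_\chi$ is zero. If $r(M_\chi)=r$, then $\eta_\chi\in\bigwedge^r\ker f^S$ and
\[
(\tilde y_1\lambda^S\wedge\dots\wedge\tilde y_r\lambda^S)(\eta_\chi)=d^S(M_\chi).
\]
\end{lem}

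\begin{proof}
The congruence is the Laplace expansion of $\det f=\Theta_K$ along $\Phi_1,\dots,\Phi_r$. These $r$ forms vanish at $\chi$. If $r(M_\chi)>r$, the remaining forms are linearly dependent at $\chi$, so $\eta_\chi=0$. If $r(M_\chi)=r$, they are independent and their common kernel is $\ker f^S$. Contraction with each of them kills $\eta_\chi$, so $\eta_\chi\in\bigwedge^r\ker f^S$. The last formula is the coefficient of $s^r$ in \eqref{eq:regdet}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The assertion on ranks follows from Lemmas \ref{lem:kernel} and \ref{lem:Y}. Moreover $Y$ is a direct summand of $\Hom(B_F,\Z)$. Extend $y_1,\dots,y_r$ to a basis of this group, and lift it to a basis $(\tilde y_j)$ of $\Hom_{\Z[G]}(B_K,\Z[G])$. Apply Theorem \ref{thm:det} with $\chi_1=1$, and Lemma \ref{lem:laplace} with $H=F$ and $\mathfrak a_j=I$.

As $U_F$ is a direct summand of $P_F$, we have $\eta=h_p\,u_1\wedge\dots\wedge u_r$ with $h_p\in\Zp$. Proposition \ref{prop:pairing} gives
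\begin{align*}
L^*_{S,T}(M)&=h_p\det(-\log\|\langle u_i,y_j\rangle\|),\\
\Theta_K&\equiv h_p\det(\rec\langle u_i,y_j\rangle-1)\pmod{I^{r+1}\otimes\Zp}.
\end{align*}
The first line says that $h_p=h$ for every $p$. Hence $h\in\Z$, and the second line for all $p$ is the required congruence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Choose $v_0\in S\setminus V$. Since $X^{\Gamma_v}$ is a direct summand of $X$, the forms $\tilde y_j(b)=(x_j\otimes1)(b_{v_j})$ are part of a basis of the dual of $B_K$. By Lemma \ref{lem:rec} we may take $\mathfrak a_j=I_{v_j}$. Theorem \ref{thm:det} now gives $\Theta_K\in D$, with no assumption on $\Xi$.

Both $\Xi$ and $\Xi_\odd$ are Galois stable. So if exactly one member of $\Xi$ is not $\cT$-odd, it has order at most $2$, and we take it as $\chi_1$. If there is none, take $\chi_1=1$. Then $d^S(M_\chi)=L^*_{S,T}(M_\chi)$ for all $\chi\in\Xi$.

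By Lemma \ref{lem:laplace}, $\eta\in e_\Xi\bigwedge^r\Q U_H$. The formula defining $\iota$ also makes sense on $P_H$, and it shows that $\iota(\eta)\in P_H^{\otimes r}\otimes\Zp[\Delta]$. Since $U_H$ is a direct summand of $P_H$ over $\Z$, we conclude that $\iota(\eta)\in\Lambda\otimes\Zp$.

The map $(x_j)_*:P_H\to F_{v_j}^\times\otimes\Z[\Delta]$ of Lemma \ref{lem:rec} is $\Delta$-equivariant. It therefore has the form $q\mapsto\sum_\delta x_j(\delta q)\otimes\delta^{-1}$ for a homomorphism $x_j:P_H\to F_{v_j}^\times$, and by \eqref{eq:local} this homomorphism extends the given map on $U_H$. Lemmas \ref{lem:rec} and \ref{lem:laplace} thus yield
\[
R_\infty(\iota\eta)=\lim_{s\to0}s^{-r}\Theta_H(s),\qquad
\Theta_K\equiv R_G(\iota\eta)\pmod{I_HD\otimes\Zp}.
\]
For $\chi\in\Xi$, the space $e_\chi\bigwedge^r\C U_H$ is a line, and $R_\infty\iota$ is nonzero on it. So $R_\infty$ is injective on $\Lambda\otimes\Q$. This proves uniqueness, and shows that $\varepsilon=\iota\eta$ is independent of $p$. Hence $\varepsilon\in\Lambda$, and the congruence holds over $\Z$.
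\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
The map $1-\tau$ identifies $\cO^\times_{F',S,T}/\cO^\times_{F,S,T}$ with $(\cO^\times_{F',S,T})^{1-\tau}\subset U_F$. Compute the regulator of $F'$ by omitting one nonsplit place and subtracting the two columns above each split place. The quotient of the class number formulas for $F'$ and $F$ becomes
\[
L^*_{S,T}(M)=\pm\,2^{\#S-r-1}\frac{h_{F',S,T}}{h_{F,S,T}}\det(-\log|u_i|_{v_j}).
\]
The ratio of class numbers is an integer, because a place of $S$ is nonsplit \cite[Lemma 3.4]{Rubin}. Apply Theorem \ref{thm:2} with $H=F$ and $V=\{v_1,\dots,v_r\}$. By uniqueness, $\varepsilon$ is the displayed integer multiple of $\iota(u_1\wedge\dots\wedge u_r)$, and the congruence follows.
\end{proof}

\section{An example}

We check Theorem \ref{thm:1} for a two-dimensional torus whose regulator comes from a real place. Let $F=\Q$, and let $\cT$ be the torus of norm one of the cubic field $k=\Q(\theta)$, where $\theta=2\cos(2\pi/7)$. Take $K=\Q(\sqrt{-3})$, $G=\{1,\sigma\}$, $S=\{\infty,3\}$ and $T=\{5\}$. The prime $7$ of bad reduction is not in $S$.

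The primes $3$ and $5$ are inert in $k$. So $Y=X^{\Gamma_\infty}=X$ and $r=2$. The group $\cT(\mathbb F_5)$ has order $31$, and $\theta$ is a unit of norm one with nontrivial reduction. Hence $U_\Q$ has index $31$ in the group of units of norm one. Since $k$ has class number one, $L^*_{S,T}(M)$ is $3\cdot31$ times the regulator of $k$. Thus $h=\pm3$.

The conjugates of $\theta$ realize all nontrivial sign patterns of product $+1$, so the matrix of signs of a basis of $U_\Q$ is invertible modulo $2$. Theorem \ref{thm:1} therefore asserts that
\[
\Theta_K\equiv(\sigma-1)^2=2(1-\sigma)\pmod{I^3},\qquad I^3=4(1-\sigma)\Z.
\]

For the nontrivial character $\chi$ of $G$, the representation $M_\chi$ is the sum of two conjugate odd characters $\psi,\bar\psi$ of conductor $21$. The Bernoulli number formula gives $|L(\psi,0)|^2=4$, and the factor at $5$ is $1-5+25=21$. Hence $\chi(\Theta_K)=84$ and $\Theta_K=42(1-\sigma)$, in agreement with the theorem.

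\end{document}
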